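\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CZ}{\C\setminus\Z}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Traces on noncommutative tori]{Uniqueness of Traces on Noncommutative Tori.\\ A Short Proof}
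\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ponge's two uniqueness theorems for traces on pseudodifferential operators on noncommutative tori. In any dimension $n\geq 2$, every trace on integer order operators is a multiple of the noncommutative residue, and every trace on non-integer order operators is a multiple of the canonical trace. No continuity is assumed. The proof rests on a finite difference form of Euler's identity and on two telescoping sums.
\end{abstract}

\maketitle

\section{Introduction}

Classical pseudodifferential operators ($\Psi$DOs) on a closed manifold carry two distinguished traces. The noncommutative residue of Guillemin~\cite{Gu85} and Wodzicki~\cite{Wo87} is defined in integer order. The canonical trace~\cite{Gu93a,KV} continues the operator trace analytically to non-integer order. On a connected manifold of dimension at least~$2$, each of them spans the space of traces on its domain. This is due to Wodzicki~\cite{Wo84} for the residue and to Maniccia--Schrohe--Seiler~\cite{MSS} for the canonical trace (see also~\cite{LN,Po10}).

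Both functionals have analogues for Connes' calculus~\cite{Ba,Co,HLP1,HLP2} on a noncommutative torus~$\T^n_\theta$. The residue was introduced by Fathizadeh--Wong~\cite{FW} for $n=2$ and by Fathizadeh--Khalkhali~\cite{FK} for $n=4$. L\'evy--Neira--Paycha~\cite{LNP} constructed both functionals for all $n\geq2$. These papers prove uniqueness among traces that satisfy an additional vanishing or continuity condition. Ponge~\cite[Theorems~7.3 and~7.8]{Po20} then proved uniqueness among all traces.

The purpose of this note is to give a simpler proof of Ponge's theorems, which appear below as Theorems~\ref{thm:Res} and~\ref{thm:TR}. As in~\cite{LNP,Po20}, the question reduces to deciding which scalar symbols are sums of finite differences. The solution in~\cite{Po20}, the only complete one we know of, has three main ingredients.
\begin{enumerate}
\item Symbols are written as sums of derivatives, and derivatives are converted into finite differences by inverting the Taylor series~\cite[Sections~5 and~8]{Po20}.
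\item A theorem of Guillemin~\cite{Gu93b} expresses traceless smoothing operators as sums of commutators~\cite[Section~6]{Po20}.
\item One smoothing operator of non-zero trace is shown to be a sum of commutators. This requires the full asymptotic expansion of the Fourier transforms of certain singular kernels~\cite[Section~9]{Po20}.
\end{enumerate}

We need none of the three. We work from the start with the difference operator
\[
 Ef(\xi)=\sum_{j=1}^n\big((\xi_j+1)f(\xi+e_j)-\xi_jf(\xi)\big).
\]
Its values are sums of finite differences, and on symbols of order $q$ it is multiplication by $n+q$ to leading order. This replaces~(1). Telescoping along lattice paths replaces~(2). For~(3) we apply $E$ to $(1+|\xi|^2)^{-n/2}$. The result is summable, and its sum over $\Z^n$ is non-zero because the sum over a cube telescopes to positive boundary terms. Besides calculus, we use only Borel's lemma and the solvability of Poisson's equation on the sphere. The resulting commutator decomposition (Proposition~\ref{prop:com}) involves only the generators $U_j$ and the derivations $\delta_j$; the two smoothing commutators in~\cite[Propositions~7.1 and~7.6]{Po20} are not needed.

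Several ideas are borrowed. The reduction to scalar symbols (Lemma~\ref{lem:com}) is that of~\cite[Lemmas~5.1--5.4]{Po20}, and the role of invariance under integer translations was brought out in~\cite{LNP,Pa}. For derivatives, the use of Euler's identity and the treatment of the degree $-n$ term are classical~\cite{FGLS,Gu85,Po10}. Difference analogues of the Euler operator occur in discrete Clifford analysis~\cite{FaK}. The idea of removing the smoothing remainder by means of a fundamental solution is used in~\cite{Po10,Po20}. What is new here is to run the Euler argument directly on finite differences, and to observe that its failure in order $-n$ supplies the symbol required in~(3).

Sections~\ref{sec:psido} and~\ref{sec:traces} recall the definitions. The result on scalar symbols is proved in Section~\ref{sec:diff}, and the uniqueness theorems are deduced in Section~\ref{sec:unique}. Section~\ref{sec:exist} is a complement, on which the uniqueness proof does not depend. It shows that the same tools construct the canonical trace and prove that both functionals are traces.

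\section{Pseudodifferential operators on noncommutative tori}\label{sec:psido}

In this section we fix notation; see~\cite{HLP1,HLP2} for details. Let $n\geq2$ and let $\theta$ be a real antisymmetric $n\times n$ matrix. We write $\jb{\xi}=(1+|\xi|^2)^{1/2}$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.

\subsection{Noncommutative tori}
The algebra $\cA_\theta=C^\infty(\T^n_\theta)$ consists of the series $u=\sum_{k\in\Z^n}u_kU^k$ with rapidly decreasing coefficients. Here $U^k=U_1^{k_1}\cdots U_n^{k_n}$, and the $U_j$ are unitaries with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. In particular, $U^\ell U^k$ is a unimodular multiple of $U^{k+\ell}$. The Fr\'echet topology of $\cA_\theta$ is given by the seminorms $\sup_k\jb{k}^N|u_k|$. The standard trace and derivations are $\tau(u)=u_0$ and $\delta_jU^k=k_jU^k$.

\subsection{Symbols}
For $q\in\C$, the space $S^q(\R^n;\cA_\theta)$ consists of the smooth maps $\rho\colon\R^n\to\cA_\theta$ for which there are smooth maps $\rho_{q-i}\colon\R^n\setminus0\to\cA_\theta$, homogeneous of degree $q-i$, such that
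\begin{equation}\label{eq:symbol}
 p\Big(\partial^\beta\Big(\rho-\sum_{0\leq i<N}\rho_{q-i}\Big)(\xi)\Big)\leq C_{pN\beta}\,|\xi|^{\Re q-N-|\beta|},\qquad |\xi|\geq1,
\end{equation}
for all $N\geq 0$, all $\beta$, and all continuous seminorms $p$. It follows from the definition that composition with a continuous linear map $\cA_\theta\to\cA_\theta$ preserves this space.

We write $S^q$ for the subspace of scalar symbols. Then $S^{q-1}\subset S^q$, and $\bigcap_NS^{q-N}$ is the Schwartz space $\cS$. We will use \emph{Borel's lemma}~\cite[Proposition~I.2.3]{AG}: given $g_i\in S^{q-i}$, $i\geq0$, there is $g\in S^q$ such that $g-\sum_{i<N}g_i\in S^{q-N}$ for all $N$.

\subsection{Operators}
The space $\Psi^q=\Psi^q(\T^n_\theta)$ consists of the operators
\[
 P_\rho u=\sum_{k\in\Z^n}u_k\,\rho(k)U^k,\qquad \rho\in S^q(\R^n;\cA_\theta).
\]
For instance, left multiplication by $U_j$ is in $\Psi^0$, and $\delta_j\in\Psi^1$. We have $\Psi^{q_1}\Psi^{q_2}\subset\Psi^{q_1+q_2}$. The smoothing operators are those that lie in every $\Psi^q$. For $X\subset\C$ we set $\Psi^X=\bigcup_{q\in X}\Psi^q$.

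Two symbols define the same operator exactly when they agree on $\Z^n$. They then have the same homogeneous components, as one sees by letting $\xi\to\infty$ along rational rays.

\section{Noncommutative residue and canonical trace}\label{sec:traces}

\begin{Definition}
A \emph{trace on $\Psi^\Z$} is a linear form that vanishes on commutators. A \emph{trace on $\Psi^{\CZ}$} is a function $T\colon\Psi^{\CZ}\to\C$ that is linear on each $\Psi^{q+\Z}$, $q\notin\Z$, and satisfies $T(PQ)=T(QP)$ whenever $P\in\Psi^{q_1}$ and $Q\in\Psi^{q_2}$ with $q_1+q_2\notin\Z$.
\end{Definition}

The \emph{noncommutative residue} is the linear form on $\Psi^\Z$ given by
\[
 \Res(P_\rho)=\int_{\bS^{n-1}}\tau[\rho_{-n}(\xi)]\,d^{n-1}\xi .
\]

If $\rho$ has order $q$ with $\Re q<-n$, then $P_\rho$ is trace-class and $\Tr(P_\rho)=\sum_k\tau[\rho(k)]$ (see~\cite{HLP2,LNP}). A family $\rho^z\in S^{q+z}(\R^n;\cA_\theta)$, $z\in\C$, is \emph{holomorphic} if $\rho^z$ and its homogeneous components are smooth in $(z,\xi)$ and holomorphic in $z$, and the estimates~\eqref{eq:symbol} are locally uniform in $z$. The \emph{canonical trace} $\TR\colon\Psi^{\CZ}\to\C$ is the analytic continuation of $\Tr$ (see~\cite{LNP,Po20}, or Section~\ref{sec:exist}). This means that, for every such family, $\TR(P_{\rho^z})$ is holomorphic on the connected set $\{z:q+z\notin\Z\}$, and on this set
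\begin{equation}\label{eq:TR}
 \TR(P_{\rho^z})=\sum_{k\in\Z^n}\tau[\rho^z(k)]\qquad\text{when }\Re(q+z)<-n.
\end{equation}
Taking $\rho^z=\jb{\xi}^z\rho$ shows that this property determines $\TR$ and that $\TR$ is linear on each $\Psi^{q+\Z}$. It also gives the second of the identities
\begin{equation}\label{eq:diag}
 \Res(P_\rho)=\Res(P_{\tau\circ\rho}),\qquad \TR(P_\rho)=\TR(P_{\tau\circ\rho}),
\end{equation}
the first being clear from the definition.

\section{Sums of finite differences}\label{sec:diff}

In this section all symbols are scalar. For a symbol $f$ and a vector of symbols $F=(F_1,\dots,F_n)$ we set
\[
 \Delta_jf=f(\cdot+e_j)-f,\qquad \Div F=\sum_{j=1}^n\Delta_jF_j,\qquad Ef=\Div(\xi f).
\]

\begin{Definition}
$D^q$ is the space of $f\in S^q$ that agree on $\Z^n$ with $\Div F$ for some $F\in(S^{q+1})^n$.
\end{Definition}

Clearly $D^{q-1}\subset D^q$. We fix $\phi\in C_c^\infty(\R^n)$ with $\phi(0)=1$ and $\phi=0$ on $\Z^n\setminus0$, and we put $w=\jb{\xi}^{-n}\in S^{-n}$. Our goal is to show that $S^q/D^q$ is spanned by $\phi$ or by $w$.

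\subsection{Euler's identity}
Let $f\in S^q$ and $m\in\Z^n$. By Taylor's formula with integral remainder and the inequality $\jb{\xi+\eta}^s\leq2^{|s|/2}\jb{\eta}^{|s|}\jb{\xi}^s$, we have
\begin{equation}\label{eq:Taylor}
 \Big|\partial^\beta\Big(f(\cdot+m)-\sum_{|\alpha|<N}\frac{m^\alpha}{\alpha!}\partial^\alpha f\Big)(\xi)\Big|\leq C\jb{m}^{N+|s|}\jb{\xi}^{s},\qquad s=\Re q-N-|\beta|,
\end{equation}
where $C$ is controlled by the symbol estimates for $f$. Hence translations preserve $S^q$, and they preserve holomorphic families. Moreover $\Delta_jf\sim\sum_{r\geq1}\partial_j^rf/r!$, and in particular
\begin{equation}\label{eq:Delta}
 \Delta_jf\in S^{q-1},\qquad \Delta_jf-\partial_jf\in S^{q-2}.
\end{equation}

\begin{Lemma}\label{lem:Euler}
If $f\in S^q$, then $Ef\in D^q$ and $Ef-(n+q)f\in S^{q-1}$. In particular, $S^q=D^q+S^{q-1}$ for $q\neq-n$.
\end{Lemma}

\begin{proof}
Apply~\eqref{eq:Delta} to $\xi_jf\in S^{q+1}$. It shows that $Ef\in D^q$ and that, modulo $S^{q-1}$,
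\[
 Ef\equiv\sum_j\partial_j(\xi_jf)=nf+\xi\cdot\nabla f\equiv(n+q)f.
\]
The last step is Euler's identity for the principal part of $f$.
\end{proof}

\subsection{Non-integer orders and orders below $-n$}
Join $0$ to $\ell\in\Z^n$ by a shortest lattice path, and let $g$ be any function. A step from $m$ to $m+e_j$ changes $g(\cdot+m)$ by $\Delta_j[g(\cdot+m)]$, and the reverse step makes the opposite change. Adding up the steps gives
\begin{equation}\label{eq:path}
 g(\cdot+\ell)-g=\Div(H_\ell g),
\end{equation}
where the $j$-th component of $H_\ell g$ is, up to sign, a sum of $|\ell_j|$ translates $g(\cdot+m)$ with $|m|\leq|\ell|$.

\begin{Proposition}\label{prop:generic}
If $q$ is not an integer $\geq-n$, then $S^q=D^q+\C\phi$.
\end{Proposition}

\begin{proof}
Let $f\in S^q$. None of the numbers $n+q-i$, $i\geq0$, is zero. By Lemma~\ref{lem:Euler} we can therefore define $f_i,g_i\in S^{q-i}$ by
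\[
 f_0=f,\qquad g_i=\frac{f_i}{n+q-i},\qquad f_{i+1}=f_i-Eg_i.
\]
Let $g\in S^q$ be given by Borel's lemma. Then
\[
 r:=f-Eg=f_N-E\Big(g-\sum_{i<N}g_i\Big)\in S^{q-N}\qquad\text{for all }N,
\]
so $r\in\cS$. Each Schwartz seminorm of $H_{-k}\phi$ grows at most polynomially in $k$. Hence $F=\sum_kr(k)H_{-k}\phi$ converges in $\cS^n$, and~\eqref{eq:path} gives
\[
 \Div F=\sum_kr(k)\phi(\cdot-k)-c\phi,\qquad c=\sum_kr(k).
\]
The first sum on the right agrees with $r$ on $\Z^n$. Thus $f=\Div(\xi g+F)+c\phi$ on $\Z^n$.
\end{proof}

\subsection{Integer orders}
Summing over the cube $\{-M,\dots,M-1\}^n$, $M\geq 1$, we get for any $G=(G_1,\dots,G_n)$
\begin{equation}\label{eq:cube}
 \sum_{k\in\{-M,\dots,M-1\}^n}\Div G(k)=\sum_{j=1}^n\Big(\sum_{k_j=M}G_j(k)-\sum_{k_j=-M}G_j(k)\Big).
\end{equation}
In the inner sums the other coordinates of $k$ range over $\{-M,\dots,M-1\}$. The right-hand side has $2n(2M)^{n-1}$ terms, and in each of them $M\leq|k|\leq\sqrt n\,M$.

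\begin{Lemma}\label{lem:flux}
We have $\phi\in D^{-n}$. Consequently, $S^{-n-1}\subset D^{-n}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:Euler}, $Ew\in S^{-n-1}$. Proposition~\ref{prop:generic} then gives $c\in\C$ and $F\in(S^{-n})^n$ such that
\[
 c\phi=\Div(\xi w-F)\qquad\text{on }\Z^n.
\]
Sum this identity over the cube and use~\eqref{eq:cube}. The left-hand side gives $c$. The contribution of $F$ is $O(M^{-1})$. Every term contributed by $\xi w$, with its sign, equals $Mw(k)\geq M(1+nM^2)^{-n/2}$. Letting $M\to\infty$ gives $c\geq2^nn^{1-n/2}>0$. Hence $\phi\in D^{-n}$. The second assertion follows from Proposition~\ref{prop:generic} with $q=-n-1$.
\end{proof}

\begin{Proposition}\label{prop:integer}
If $q$ is an integer $\geq-n$, then $S^q=D^q+\C w$.
\end{Proposition}

\begin{proof}
Applying Lemma~\ref{lem:Euler} $q+n$ times reduces us to the case $q=-n$. Let $f\in S^{-n}$, and let $c$ be the mean value of its principal part $f_{-n}$ on $\bS^{n-1}$. The sphere is connected since $n\geq2$, so every smooth function of mean zero on it is the Laplacian of a smooth function (see, e.g., \cite[Theorem~6.8]{Wa}). Choose $u$ with $\Delta_{\bS^{n-1}}u=f_{-n}-c$, and choose $v\in S^{2-n}$ equal to $|\xi|^{2-n}u(\xi/|\xi|)$ for $|\xi|\geq1$. As $|\xi|^{2-n}$ is harmonic, the formula for the Laplacian in polar coordinates gives
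\[
 \sum_j\partial_j^2v(\xi)=|\xi|^{-n}(\Delta_{\bS^{n-1}}u)(\xi/|\xi|)=f_{-n}(\xi)-c|\xi|^{-n},\qquad|\xi|>1.
\]
By~\eqref{eq:Delta} it follows that $f-cw-\Div(\nabla v)\in S^{-n-1}$. Lemma~\ref{lem:flux} now shows that $f-cw\in D^{-n}$.
\end{proof}

\section{Uniqueness theorems}\label{sec:unique}

We now pass from symbols to operators.

\subsection{Sums of commutators}

\begin{Lemma}\label{lem:com}
Let $q\in\C$.
\begin{enumerate}
\item[(i)] If $\rho\in S^q(\R^n;\cA_\theta)$, then $P_\rho=P_{\tau\circ\rho}+\sum_j[\delta_j,B_j]$ for some $B_j\in\Psi^q$.
\item[(ii)] If $f\in D^q$, then $P_f=\sum_j[A_j,U_j]$ for some $A_j\in\Psi^{q+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Define continuous linear maps $K_j\colon\cA_\theta\to\cA_\theta$ by $K_j1=0$ and $K_jU^\ell=\ell_j|\ell|^{-2}U^\ell$ for $\ell\neq0$. They satisfy $\sum_j\delta_jK_ju=u-\tau(u)$. The Leibniz rule gives $[\delta_j,P_\sigma]=P_{\delta_j\sigma}$ for every symbol $\sigma$, so we may take $B_j=P_{K_j\circ\rho}$.

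(ii) If $g$ is a scalar symbol, then $P_gU^k=g(k)U^k$. Since $U_jU^k$ is a multiple of $U^{k+e_j}$, we get $U_j^{-1}P_gU_j=P_{g(\cdot+e_j)}$, that is, $[U_j^{-1}P_g,U_j]=P_{\Delta_jg}$. If $f=\Div F$ on $\Z^n$, we may thus take $A_j=U_j^{-1}P_{F_j}$.
\end{proof}

\begin{Lemma}\label{lem:vanish}
Let $f\in D^q$. Then $\Res(P_f)=0$ if $q\in\Z$, and $\TR(P_f)=0$ if $q\notin\Z$.
\end{Lemma}

\begin{proof}
We may assume that $f=\Div F$ with $F\in(S^{q+1})^n$.

Let $q\in\Z$. Since $\Delta_jF_j\sim\sum_{r\geq1}\partial_j^rF_j/r!$, the component $f_{-n}$ is a finite sum of terms $\partial_jh$ with $h$ homogeneous of degree $1-n$. For such a term,
\[
 (\log2)\int_{\bS^{n-1}}\partial_jh\,d^{n-1}\xi=\int_{1\leq|\xi|\leq2}\partial_jh\,d\xi=0,
\]
because the two boundary integrals in the divergence theorem cancel by homogeneity.

Let $q\notin\Z$. The family $f^z=\Div(\jb{\xi}^zF)$ is holomorphic. For $\Re z$ sufficiently negative, $\sum_kf^z(k)=0$ by telescoping. By~\eqref{eq:TR} and analytic continuation, $\TR(P_{f^z})$ vanishes identically. Take $z=0$.
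\end{proof}

Set $W=|\bS^{n-1}|^{-1}P_w$ and $R=P_\phi$. Then $\Res(W)=1$, while $R$ is smoothing and $\TR(R)=\Tr(R)=1$.

\begin{Proposition}\label{prop:com}
Let $P\in\Psi^q$, where $q$ is either an integer $\geq-n$ or not an integer. There are $A_j\in\Psi^{q+1}$ and $B_j\in\Psi^q$ such that
\[
 P-\sum_{j=1}^n[A_j,U_j]-\sum_{j=1}^n[\delta_j,B_j]=
 \begin{cases}\Res(P)\,W&\text{if }q\in\Z,\\ \TR(P)\,R&\text{if }q\notin\Z.\end{cases}
\]
\end{Proposition}

\begin{proof}
Write $P=P_\rho$. If $q\in\Z$, Proposition~\ref{prop:integer} gives $P_{\tau\circ\rho}=P_f+cW$ with $f\in D^q$ and $c\in\C$. By~\eqref{eq:diag} and Lemma~\ref{lem:vanish}, $c=\Res(P)$. If $q\notin\Z$, Proposition~\ref{prop:generic} gives $P_{\tau\circ\rho}=P_f+cR$ with $f\in D^q$, and in the same way $c=\TR(P)$. In both cases Lemma~\ref{lem:com} completes the proof.
\end{proof}

\subsection{Integer order $\Psi$DOs}

\begin{Theorem}\label{thm:Res}
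If $T$ is a trace on $\Psi^\Z(\T^n_\theta)$, then $T=T(W)\Res$.
\end{Theorem}

\begin{proof}
Each $P\in\Psi^\Z$ lies in $\Psi^q$ for some integer $q\geq-n$. Apply $T$ to the identity of Proposition~\ref{prop:com}.
\end{proof}

\subsection{Non-integer order $\Psi$DOs}

\begin{Theorem}\label{thm:TR}
If $T$ is a trace on $\Psi^{\CZ}(\T^n_\theta)$, then $T=T(R)\TR$. In particular, $T=\TR$ as soon as $T$ and $\Tr$ agree on smoothing operators.
\end{Theorem}

\begin{proof}
Let $P\in\Psi^q$ with $q\notin\Z$. All the terms in Proposition~\ref{prop:com} lie in $\Psi^{q+\Z}$, and in each commutator the two orders add up to $q+1\notin\Z$. Hence $T(P)=\TR(P)T(R)$. The operator $R$ does not depend on $q$, so the constant is the same for all orders.
\end{proof}

\begin{Remark}
The two proofs use only that $T$ is linear and vanishes on commutators with $U_1,\dots,U_n$ and $\delta_1,\dots,\delta_n$.
\end{Remark}

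\section{Existence and trace property}\label{sec:exist}

The two theorems show that there is at most one trace up to a constant factor. That $\Res$ and $\TR$ are traces is known (see~\cite{FK,FW,LNP} and~\cite[Section~4]{Po20}). In this section we derive this, together with the existence of $\TR$, from Section~\ref{sec:diff}.

\subsection{Construction of the canonical trace}
Let $\rho\in S^q(\R^n;\cA_\theta)$ with $q\notin\Z$, and let $N\geq 0$ be an integer with $N>\Re q+n$. Put
\begin{equation}\label{eq:formula}
 \TR(P_\rho)=\sum_{k\in\Z^n}\bigg(\prod_{i=0}^{N-1}\Big(1-\frac{E}{n+q-i}\Big)(\tau\circ\rho)\bigg)(k).
\end{equation}
By Lemma~\ref{lem:Euler} the summand is a symbol in $S^{q-N}$, so the series converges. It involves only the values of $\rho$ on $\Z^n$.

If $g\in S^{q'}$ with $\Re q'<-n$, then $\sum_kEg(k)=0$ by~\eqref{eq:cube}. Inserting further factors $1-aE$, $a\in\C$, therefore leaves~\eqref{eq:formula} unchanged. As these factors commute, the value is independent of the choices of $N$ and $q$, and it equals $\sum_k\tau[\rho(k)]$ when $\Re q<-n$.

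For a holomorphic family $\rho^z$, the summand is holomorphic on $\{q+z\notin\Z\}$. By the uniformity of~\eqref{eq:Taylor}, it is $O(\jb{k}^{\Re(q+z)-N})$ locally uniformly there. Since $N$ can be taken arbitrarily large, the sum is holomorphic on the whole of this set. Thus~\eqref{eq:formula} has the property that defines $\TR$ in Section~\ref{sec:traces}.

\subsection{Trace property}

\begin{Proposition}\label{prop:trace}
The functionals $\Res$ and $\TR$ are traces on $\Psi^\Z$ and $\Psi^{\CZ}$, respectively.
\end{Proposition}

\begin{proof}
Let $\rho$ and $\sigma$ be symbols of orders $q_1$ and $q_2$. Put $q=q_1+q_2$ and write $[P_\rho,P_\sigma]=P_\gamma$ with $\gamma\in S^q(\R^n;\cA_\theta)$. By~\eqref{eq:diag} and Lemma~\ref{lem:vanish}, it suffices to show that $\tau\circ\gamma\in D^q$.

Expand $\rho=\sum_\ell a_\ell(U^\ell)^*$ and $\sigma=\sum_\ell b_\ell U^\ell$, where $a_\ell=\tau[\rho U^\ell]\in S^{q_1}$ and $b_\ell=\tau[\sigma(U^\ell)^*]\in S^{q_2}$. Then
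\[
 \gamma(k)U^k=\sum_\ell b_\ell(k)\rho(k+\ell)U^\ell U^k-\sum_\ell a_\ell(k)\sigma(k-\ell)(U^\ell)^*U^k.
\]
Cancel $U^k$ and apply $\tau$. With $g_\ell=a_\ell\,b_\ell(\cdot-\ell)\in S^q$, and using~\eqref{eq:path}, we obtain
\[
 \tau[\gamma(k)]=\sum_\ell\big(g_\ell(k+\ell)-g_\ell(k)\big)=\sum_\ell\Div(H_\ell g_\ell)(k).
\]

It remains to check that $\sum_\ell H_\ell g_\ell$ converges in $(S^q)^n$. The space $S^q$ is a Fr\'echet space. Its seminorms are the $C^N$ norms on the unit ball, the $C^N$ norms of the homogeneous components on the sphere, and the best constants in~\eqref{eq:symbol}. Multiplication of symbols is continuous for these seminorms. Applying~\eqref{eq:symbol} to $\rho$ and $\sigma$ with $p(u)=\sup_\ell\jb{\ell}^N|u_\ell|$ shows that every seminorm of $a_\ell$ and $b_\ell$ decreases rapidly in $\ell$. By~\eqref{eq:Taylor}, every seminorm of a translate $g(\cdot+m)$ is bounded by a power of $\jb{m}$ times a continuous seminorm of $g$. Hence every seminorm of $H_\ell g_\ell$ decreases rapidly in $\ell$, and the series converges.
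\end{proof}

Combining Propositions~\ref{prop:com} and~\ref{prop:trace}, we recover the description of sums of commutators in~\cite[Corollaries~7.2 and~7.7]{Po20}.

\begin{Corollary}
An operator $P\in\Psi^\Z$ lies in $[\Psi^\Z,\Psi^\Z]$ exactly when $\Res(P)=0$. For $q\notin\Z$, an operator $P\in\Psi^q$ lies in $[\Psi^\Z,\Psi^{q+\Z}]$ exactly when $\TR(P)=0$. In both cases $P$ is then a sum of $2n$ commutators.
\end{Corollary}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AG}
Alinhac S., G\'erard P., Pseudo-differential operators and the Nash--Moser theorem, \textit{Graduate Studies in Mathematics}, Vol.~82, Amer. Math. Soc., Providence, RI, 2007.

\bibitem{Ba}
Baaj S., Calcul pseudo-diff\'erentiel et produits crois\'es de $C^*$-alg\`ebres.~I,~II, \textit{C.~R.~Acad. Sci. Paris S\'er.~I Math.} \textbf{307} (1988), 581--586, 663--666.

\bibitem{Co}
Connes A., $C^*$ alg\`ebres et g\'eom\'etrie diff\'erentielle, \textit{C.~R.~Acad. Sci. Paris S\'er.~A-B} \textbf{290} (1980), A599--A604.

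\bibitem{FK}
Fathizadeh F., Khalkhali M., Scalar curvature for noncommutative four-tori, \textit{J.~Noncommut. Geom.} \textbf{9} (2015), 473--503.

\bibitem{FW}
Fathizadeh F., Wong M.W., Noncommutative residues for pseudo-differential operators on the noncommutative two-torus, \textit{J.~Pseudo-Differ. Oper. Appl.} \textbf{2} (2011), 289--302.

\bibitem{FaK}
Faustino N., K\"ahler U., Fischer decomposition for difference Dirac operators, arXiv:math/0609823.

\bibitem{FGLS}
Fedosov B.V., Golse F., Leichtnam E., Schrohe E., The noncommutative residue for manifolds with boundary, \textit{J.~Funct. Anal.} \textbf{142} (1996), 1--31.

\bibitem{Gu85}
Guillemin V., A new proof of Weyl's formula on the asymptotic distribution of eigenvalues, \textit{Adv. Math.} \textbf{55} (1985), 131--160.

\bibitem{Gu93a}
Guillemin V., Gauged Lagrangian distributions, \textit{Adv. Math.} \textbf{102} (1993), 184--201.

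\bibitem{Gu93b}
Guillemin V., Residue traces for certain algebras of Fourier integral operators, \textit{J.~Funct. Anal.} \textbf{115} (1993), 391--417.

\bibitem{HLP1}
Ha H., Lee G., Ponge R., Pseudodifferential calculus on noncommutative tori,~I. Oscillating integrals, \textit{Internat.~J. Math.} \textbf{30} (2019), 1950033.

\bibitem{HLP2}
Ha H., Lee G., Ponge R., Pseudodifferential calculus on noncommutative tori,~II. Main properties, \textit{Internat.~J. Math.} \textbf{30} (2019), 1950034.

\bibitem{KV}
Kontsevich M., Vishik S., Geometry of determinants of elliptic operators, in Functional Analysis on the Eve of the 21st Century, Vol.~1, \textit{Progr. Math.}, Vol.~131, Birkh\"auser, Boston, MA, 1995, 173--197.

\bibitem{LN}
Lesch M., Neira Jim\'enez C., Classification of traces and hypertraces on spaces of classical pseudodifferential operators, \textit{J.~Noncommut. Geom.} \textbf{7} (2013), 457--498.

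\bibitem{LNP}
L\'evy C., Neira Jim\'enez C., Paycha S., The canonical trace and the noncommutative residue on the noncommutative torus, \textit{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1051--1095, arXiv:1303.0241.

\bibitem{MSS}
Maniccia L., Schrohe E., Seiler J., Uniqueness of the Kontsevich--Vishik trace, \textit{Proc. Amer. Math. Soc.} \textbf{136} (2008), 747--752.

\bibitem{Pa}
Paycha S., Discrete sums of classical symbols on $\Z^d$ and zeta functions associated with Laplacians on tori, arXiv:0708.0531.

\bibitem{Po10}
Ponge R., Traces on pseudodifferential operators and sums of commutators, \textit{J.~Anal. Math.} \textbf{110} (2010), 1--30, arXiv:0707.4265.

\bibitem{Po20}
Ponge R., Noncommutative residue and canonical trace on noncommutative tori. Uniqueness results, \textit{SIGMA} \textbf{16} (2020), 061, 31~pages, arXiv:1911.12164.

\bibitem{Wa}
Warner F.W., Foundations of differentiable manifolds and Lie groups, \textit{Graduate Texts in Mathematics}, Vol.~94, Springer-Verlag, New York, 1983.

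\bibitem{Wo84}
Wodzicki M., Spectral asymmetry and noncommutative residue, Habilitation Thesis, Steklov Institute, Moscow, 1984.

\bibitem{Wo87}
Wodzicki M., Noncommutative residue.~I. Fundamentals, in $K$-Theory, Arithmetic and Geometry, \textit{Lecture Notes in Math.}, Vol.~1289, Springer, Berlin, 1987, 320--399.

\end{thebibliography}
\end{document}
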